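\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\qed}{\hfill \mbox{$\Box$}\medskip}
\newenvironment{proof}{\noindent {\it proof:}}{\qed \par}
\newenvironment{proofof}[1]{\noindent {\it proof of #1:}}{\qed \par}
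\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Tutte polynomials of matroids with\\ isomorphic Orlik-Solomon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Eschenbrenner and Falk found disconnected matroids with isomorphic Orlik-Solomon ($OS$) algebras and different Tutte polynomials. Luo, Wu and Lai recently showed that this cannot happen in rank three over $\C$.

We determine the possible differences in every rank. A polynomial is the difference of the Tutte polynomials of two simple matroids of rank $r$ with isomorphic $OS$ algebras if and only if it equals $y(xy-x-y)F$, where $F\in\Z[x,y]$ has degree at most $r-4$ in $x$. For $r\geq4$, any finite list of such differences occurs among 3-connected, inerectible matroids which share one $OS$ algebra and contain a given simple matroid of rank at most $r$. We show that Falk's proposed classification of $OS$ algebras fails in every rank $r\geq 3$. Finally, every central arrangement in $\C^r$, $r\geq4$, extends to arbitrarily many arrangements in $\C^r$ with diffeomorphic complements, whose matroids are 3-connected and inerectible and have distinct Tutte polynomials.
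\end{abstract}

\section{Introduction}

Let $M$ be a simple matroid on a finite set $E$. Its {\em Orik-Solomon} ($OS$) algebra $A(M)$ is the exterior algebra on $E$ modulo the boundaries of the circuits. When $M$ is the matroid of a central arrangement $\A$ in $\C^r$, this is the cohomology ring of the complement $C(\A)$ \cite{OS,OT}. We use integer coefficients unless others are indicated, and all algebra isomorphisms are graded.

The Hilbert series of $A(M)$ records the specialization $T_M(x,0)$ of the Tutte polynomial, and one may ask how much more of $T_M(x,y)$ is recorded by the multiplication. Eschenbrenner and Falk \cite{EF} showed that the answer is not everything. Given a connected simple matroid $M_0$ with more than one point, they built, in each rank at least $\rk(M_0)+2$, two extensions of $M_0$ with isomorphic $OS$ algebras and different Tutte polynomials. Their matroids are disconnected, and they left open the connected case and the case of rank three. In rank three, Luo, Wu and Lai \cite{LWL} have now proved that $A(M)\otimes\C$ does determine $T_M$, as conjectured in \cite{F97}.

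The earlier isomorphisms that we know of come from two sources. The first is parallel connection, which is used in \cite{EF}. The $OS$ algebra of a parallel connection does not depend on the base points \cite{F01,LLM}, and Le, Lowen and McCullough \cite{LLM} use parallel connections to answer a question of Falk and Randell \cite{FR} on homotopy equivalent complements. The second source is Pendergrass's theorem that truncation preserves isomorphism of $OS$ algebras \cite[Theorem 3.11]{F01}. Accordingly, Falk \cite[Problem 3.12]{F01} proposed that $A(M)\otimes\C$ determines $M$ among matroids which are not parallel connections and are {\em inerectible}, that is, not truncations of matroids of larger rank.

A matroid is {\em round} if its ground set is not a union of two proper flats. A round simple matroid is 3-connected, and is not a nontrivial direct sum or parallel connection. Our main result identifies all the differences that can occur between the Tutte polynomials, and shows that they all occur among round inerectible matroids.

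\begin{theorem}\label{main}
Let $M_0$ be a simple matroid, let $r\geq\max(4,\rk(M_0))$, and let $F_1,\ldots,F_m\in\Z[x,y]$ have degree at most $r-4$ in $x$. Then there are simple matroids $M_1,\ldots,M_m$ of rank $r$ such that, for all $i$ and $l$,
\begin{enumerate}
\item $M_0$ is a submatroid of $M_i$;
\item $M_i$ is round and inerectible;
\item $A(M_i)\cong A(M_l)$;
\item $T_{M_i}-T_{M_l}=y(xy-x-y)(F_i-F_l)$.
\end{enumerate}
Conversely, if $M$ and $M'$ are simple of rank $r$ and $A(M)\otimes\C\cong A(M')\otimes\C$, then $T_M-T_{M'}=y(xy-x-y)F$ for some $F\in\Z[x,y]$ of degree at most $r-4$ in $x$.
\end{theorem}

The converse is a short deduction from \cite{LWL}; the work lies in the existence statement. By \cite{LWL} the difference is zero in ranks below four, so the range of $r$ cannot be enlarged. A separate construction in rank three, based on duality of projective planes, completes the answer to Falk's problem.

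\begin{corollary}\label{cor}
For every $r\geq3$ there are nonisomorphic round inerectible simple matroids $M$ and $M'$ of rank $r$ with $A(M)\otimes\Q\cong A(M')\otimes\Q$.
\end{corollary}

The realizable examples of \cite{EF} have diffeomorphic complements. That paper ends with the conjecture that, for connected matroids, the homotopy type of the complement determines the matroid. We show that even the diffeomorphism type does not determine the Tutte polynomial, and that roundness and inerectibility do not help.

\begin{theorem}\label{homo}
Let $\A_0$ be a central arrangement in $\C^r$, $r\geq4$, and let $m\geq1$. Then there are central arrangements $\A_1,\ldots,\A_m$ in $\C^r$, all containing $\A_0$, whose complements are diffeomorphic, and whose matroids are round and inerectible of rank $r$, with pairwise distinct Tutte polynomials.
\end{theorem}

The proof of Theorem \ref{main} runs as follows. In Section 2 we take a matroid $N$ with a proper flat $P$, and draw a generic three-point line inside $P$ through a point $a$. In Section 3 we show that the $OS$ algebra of the resulting matroid does not depend on $a$. The Tutte polynomial does depend on $a$, through the numbers of dependent sets containing $a$. In Section 4 we adjust these numbers one rank at a time, using flats drawn from a sparse random family. The last section contains the proofs of Corollary \ref{cor} and Theorem \ref{homo}, and a conjecture.

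\section{The construction}

Our references are \cite{Ox} for matroids and \cite{OT} for arrangements. We write $S+e$ for $S\cup\{e\}$, and $[n]$ for $\{1,\ldots,n\}$.

Let $N$ be a simple matroid on $E$, let $P$ be a flat of rank at least three, and let $a\in P$. Let $N^+$ be the principal extension of $N$ by a point $p$ placed freely on $P$. Let $N_a$ be the principal extension of $N^+$ by a point $q$ placed freely on the line through $a$ and $p$. Explicitly, for $S\subseteq E$,
\begin{equation}\label{rank}
\begin{split}
\rk(S+p)=\rk(S+q)&=\begin{cases}\rk(S)&\text{if } P\subseteq\cl(S),\\ \rk(S)+1&\text{otherwise,}\end{cases}\\
\rk(S+p+q)&=\rk(S+a+p).
\end{split}
\end{equation}
Thus $N_a$ is simple, has the same rank as $N$, and has $\{a,p,q\}$ as a circuit. We write $G=N^+/p$. This matroid on $E$ does not depend on $a$.

Call a matroid of rank $r$ {\em anchored} if its points can be listed so that each point after the first $r$ lies in the closure of at most $r-1$ earlier points.

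\begin{lemma}\label{inherit}
An anchored matroid is inerectible. If $N$ is round and anchored, and $P\neq E$, then $N_a$ is round and anchored.
\end{lemma}

\begin{proof}
Suppose an anchored matroid of rank $r$ is the truncation of $\hat M$. Sets of at most $r-1$ points have the same closure in the two matroids. So the first $r$ points span $\hat M$, and $\rk(\hat M)=r$.

If $P\neq E$, then $p$ and $q$ lie in the closure of at most $r-1$ points of $N$, and may be listed last. Since $E$ spans $N_a$, two proper flats covering $N_a$ would restrict to two proper flats covering $N$.
\end{proof}

The rest of this section provides the matroids $N$ that we need. The first step makes a matroid round and anchored while keeping track of its sets of small rank. Let $r\geq4$. Let $K_0$ be a simple matroid of any rank on a set $E_1$, and suppose the points $a_1,\ldots,a_m$ form an independent flat of $K_0$. Let $K$ be the direct sum of $K_0$ with a set $X$ of $(r^2-1)(|E_1|+1)$ isthmuses, and put $E=E_1\cup X$.

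\begin{lemma}\label{complete}
There is a round, anchored, simple matroid $N$ of rank $r$ on $E$, with a flat $P$ of rank $r-1$, such that
\begin{enumerate}
\item $P$ contains $a_1,\ldots,a_m$ and is independent in $K$;
\item $\rk_N(S)=\min(r,\rk_K(S))$ for $S\subseteq E_1-\{a_1,\ldots,a_m\}$;
\item $\rk_G(S)=r-2$ if $S\subseteq P$ and $|S|\geq r-1$, and $\rk_G(S)=\min(r-1,\rk_K(S))$ for all other $S\subseteq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $X$ as $\xi_1,\xi_2,\ldots$. Partition the points whose index is divisible by $r+1$ into sets $X_*$ and $X_e$, $e\in E_1$, each of size $r-1$. Let $\HH$ consist of
\begin{gather*}
H_k=\{\xi_{k-r},\ldots,\xi_k\}-\{\xi_{k-1}\}\quad (r<k\leq|X|),\\
X_e+e\quad(e\in E_1),\qquad\text{and}\qquad P=X_*\cup\{a_1,\ldots,a_m\}.
\end{gather*}
These are independent flats of $K$ with at least $r$ points. Any two of them share at most $r-2$ points. Indeed, $H_k\cap H_{k+1}=\{\xi_{k+1-r},\ldots,\xi_{k-2}\}$, and for $l\geq k+2$ we have $H_k\cap H_l\subseteq\{\xi_{k+2-r},\ldots,\xi_k\}-\{\xi_{k-1}\}$. Every other pair shares at most one point.

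Define $\rk_N(S)=\min(r-1,\rk_K(S))+\epsilon(S)$, where $\epsilon(S)=1$ if $\rk_K(S)\geq r$ and $S$ lies in no member of $\HH$, and $\epsilon(S)=0$ otherwise. Both terms are monotone, and they cannot both increase when one point is added. To see that $N$ is a matroid, we must check that $\rk_N(S)=\rk_N(S+e)=\rk_N(S+f)$ implies $\rk_N(S+e+f)=\rk_N(S)$. This is trivial if $\rk_N(S)=r$, and is inherited from $K$ if $\rk_N(S)\leq r-2$. If $\rk_N(S)=r-1$, choose a $K$-independent set $I\subseteq S$ of size $r-1$. Let $\hat I$ be the unique member of $\HH$ containing $I$ if there is one, and $\cl_K(I)$ otherwise. A superset of $I$ has $N$-rank $r-1$ exactly when it lies in $\hat I$, and the implication follows.

So $N$ is a simple matroid of rank $r$ in which the members of $\HH$ are flats of rank $r-1$, and (i) and (ii) hold. Listing $X$ in order, followed by $E_1$, shows that $N$ is anchored. A proper flat of $N$ has at most $r$ points in $X$, and $|X|>2r$, so $N$ is round. Finally, by \eqref{rank}, $\rk_G(S)=\rk_N(S)-1$ if $\cl_N(S)$ is $P$ or $E$, and $\rk_G(S)=\rk_N(S)$ otherwise. This gives (iii).
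\end{proof}

Next we construct matroids with many small dependent flats through one point. A {\em block} is a subset $B$ of $\{0\}\cup[n]$ containing $0$, together with a {\em type} $(\sigma(B),\nu(B))$. The type is a pair of integers with
$$2\leq\sigma(B)\leq r-2,\qquad \nu(B)\geq1,\qquad |B|=\sigma(B)+\nu(B).$$
These integers will be the rank and nullity of $B$. For a family $\D$ of blocks and a set $S\subseteq\{0\}\cup[n]$, put
$$\delta(S,\D)=\Bigl|S\cup\bigcup\D\Bigr|-\sum_{B\in\D}\nu(B),\qquad\delta(\D)=\delta(\emptyset,\D).$$

\begin{definition}
A family $\B$ of blocks is {\em sparse} if every subfamily $\D$ with $2\leq|\D|\leq2r$ satisfies $\delta(\D)>|\D|$, and $\delta(\D)>\sigma(B)$ for all $B\in\D$. In this case we define $\rk_\B(S)$ to be the minimum of $r$ and the numbers $\delta(S,\D)$, for $\D\subseteq\B$ with $0\leq|\D|\leq r$.
\end{definition}

This is a truncated form of Hrushovski's predimension construction \cite{Hr}. Subfamilies of sparse families are sparse.

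\begin{lemma}\label{sparse}
Let $\B$ be sparse.
\begin{enumerate}
\item $\rk_\B$ is the rank function of a simple matroid $Q(\B)$ on $\{0\}\cup[n]$.
\item Suppose $\nu(B)\leq h$ for all $B\in\B$. If $S$ is dependent and has rank less than $r$, then $\cl(S)$ contains a block of $\B$, and $|S|\leq\rk_\B(S)+rh$.
\item Let $B\in\B$, $\sigma=\sigma(B)$, and $\B'=\B-\{B\}$. If $S\subseteq B$ and $|S|>\sigma$, then $\rk_\B(S)=\sigma<\rk_{\B'}(S)$. Every other set $S$ with $\rk_\B(S)\leq\sigma$ has $\rk_{\B'}(S)=\rk_\B(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\rk_\B$ is monotone and at most $|S|$. Since $\delta(\D)\geq2$ whenever $1\leq|\D|\leq r$, it equals $|S|$ for $|S|\leq2$. The submodular inequality for $S$ and $S'$ is clear if either has rank $r$. Otherwise let $\D$ and $\D'$ attain the two minima. Then
$$\delta(S\cup S',\D\cup\D')+\delta(S\cap S',\D\cap\D')\leq\delta(S,\D)+\delta(S',\D').$$
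The second term on the left is at least $\rk_\B(S\cap S')$. The first is at least $\rk_\B(S\cup S')$: this holds by definition if $|\D\cup\D'|\leq r$, and otherwise the term exceeds $r$ by sparseness.

(ii) Let $\D$ attain the minimum for $S$. It is nonempty because $S$ is dependent. Adding $\bigcup\D$ to $S$ does not change $\delta(S,\D)$, so $\bigcup\D\subseteq\cl(S)$. Also $\delta(S,\D)\geq|S|-rh$.

(iii) First observe that if $B\in\D$, $|\D|\leq r$, and $\delta(S,\D)\leq\sigma$, then sparseness forces $\D=\{B\}$, so that $S\subseteq B$ and $\delta(S,\D)=\sigma$. Hence, if $\rk_\B(S)\leq\sigma$ and $\rk_\B(S)<\rk_{\B'}(S)$, then $S\subseteq B$ and $\rk_\B(S)=\sigma<|S|$.

Now let $S\subseteq B$ with $|S|>\sigma$. Then $\rk_\B(S)\leq\delta(S,\{B\})=\sigma$, and it remains to show $\rk_{\B'}(S)>\sigma$. If not, $\delta(S,\D)\leq\sigma$ for some nonempty $\D\subseteq\B'$ with $|\D|\leq r$. Then
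$$\delta(\D\cup\{B\})\leq\delta(S,\D)+|B-S|-\nu(B)<\sigma,$$
contrary to sparseness.
\end{proof}

Large sparse families exist by the probabilistic deletion method.

\begin{lemma}\label{random}
Fix $r\geq4$ and positive integers $h$ and $\kappa$. For all large $n$ there is a sparse family with at least $\kappa n^{\sigma-2}$ blocks of each type $(\sigma,\nu)$ with $\nu\leq h$.
\end{lemma}

\begin{proof}
For each such type draw $2\kappa n^{\sigma-2}$ blocks uniformly, all draws being independent. For now we count different draws as different blocks. Consider $k\leq2r$ given draws, of types $(\sigma_l,\nu_l)$. The probability that their union has exactly $w$ points in $[n]$ is $O(n^{w-\sum(\sigma_l+\nu_l-1)})$. In that event they form a family with $\delta=d$, where $d=w+1-\sum\nu_l$, and the exponent equals $d-1-\sum(\sigma_l-1)$. There are $O(n^{\sum(\sigma_l-2)})$ ways to select $k$ draws of these types. So the expected number of subfamilies with $k$ members and $\delta=d$ is $O(n^{d-1-k})$.

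Consider only subfamilies $\D$ with $2\leq|\D|\leq2r$. The expected number with $\delta(\D)\leq|\D|$ is $O(n^{-1})$, and the expected number with $\delta(\D)\leq\sigma$ is $O(n^{\sigma-3})$. By Markov's inequality, with probability $1-O(n^{-1})$ there are none of the first kind, and for each $\sigma$ there are fewer than $\kappa n^{\sigma-2}$ of the second kind.

Fix such an outcome. From each $\D$ with $\delta(\D)\leq\max_{B\in\D}\sigma(B)$, delete one block attaining the maximum. This removes fewer than $\kappa n^{\sigma-2}$ blocks with $\sigma(B)=\sigma$. What remains is sparse, and in particular has no repeated block.
\end{proof}

\section{An algebra isomorphism}

For a simple matroid $M$, let $\La$ be the exterior algebra with one generator $e_i$ of degree one for each point $i$. Let $\partial$ be the graded derivation of $\La$ with $\partial e_i=1$, so that $\partial^2=0$. For an ordered set $S$ of points, $e_S$ denotes the corresponding product of generators.

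\begin{definition}
The {\em $OS$ algebra} of $M$ is $A(M)=\La/I(M)$, where the ideal $I(M)$ is generated by the elements $\partial e_S$ with $S$ a circuit.
\end{definition}

If a set $T$ contains a circuit $S$, then $e_T$ and $\partial e_T$ are multiples of $\partial e_S$. So $I(M)$ contains the boundary of every dependent set.

Now let $N$ and $P$ be as at the start of Section 2. The matroids $N_a$ all have the same ground set, hence the same exterior algebra $\La$. Let $J\subseteq\La$ be the ideal generated by the boundaries of those circuits of $N_a$ which do not contain both $p$ and $q$. By \eqref{rank}, $J$ does not depend on $a$.

\begin{lemma}\label{generators}
$I(N_a)$ is generated by $J$ and $\partial(e_ae_pe_q)=(e_p-e_a)(e_q-e_a)$.
\end{lemma}

\begin{proof}
Let $S+p+q$ be a circuit other than $\{a,p,q\}$, with $S\subseteq E$. Then $a\notin S$. By \eqref{rank} the sets $S+a+p$ and $S+a+q$ have the same rank and size as $S+p+q$. So they are dependent, and their boundaries lie in $J$. Expanding $\partial^2(e_ae_pe_qe_S)=0$ gives
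$$\partial(e_pe_qe_S)=\partial(e_ae_qe_S)-\partial(e_ae_pe_S)+\partial(e_ae_pe_q)\,\partial e_S,$$
which proves the lemma.
\end{proof}

The substitution in the next proof is modeled on the one used in \cite{EF} for parallel connections.

\begin{theorem}\label{isom}
$A(N_a)\cong A(N_b)$ for all $a,b\in P$.
\end{theorem}

\begin{proof}
Define an automorphism $\phi$ of $\La$ by
$$\phi(e_p)=e_p+e_a-e_b,\qquad\phi(e_q)=e_q+e_a-e_b,\qquad\phi(e_i)=e_i\quad(i\in E).$$
It commutes with $\partial$, since it does so on generators. It fixes the boundaries of the circuits of $N$. Suppose $S+p$ is a circuit, with $S\subseteq E$. Then $P\subseteq\cl(S)$, so each of $e_ae_S$ and $e_be_S$ is either zero or the monomial of a dependent subset of $E$. Therefore
$$\phi(\partial(e_pe_S))=\partial(e_pe_S)+\partial(e_ae_S)-\partial(e_be_S)\in J.$$
The same holds with $q$ in place of $p$, so $\phi(J)\subseteq J$. Moreover $\phi$ carries $(e_p-e_a)(e_q-e_a)$ to $(e_p-e_b)(e_q-e_b)$. By Lemma \ref{generators}, $\phi(I(N_a))\subseteq I(N_b)$. Exchanging $a$ and $b$ replaces $\phi$ by its inverse, so equality holds.
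\end{proof}

\section{The Tutte polynomials}

In this section we prove Theorem \ref{main}. Put $u=x-1$ and $v=y-1$, so that $uv-1=xy-x-y$. We use the expansion
$$T_M=\sum_S u^{\rk(M)-\rk(S)}v^{|S|-\rk(S)},$$
in which $S$ runs over all sets of points. If $N$ has rank $r$, then $G$ has rank $r-1$, and
\begin{equation}\label{contract}
T_{G/a}=\sum_{a\in S\subseteq E}u^{r-1-\rk_G(S)}v^{|S|-\rk_G(S)}.
\end{equation}

\begin{lemma}\label{tutte}
$T_{N_a}-T_{N_b}=y\,(T_{G/a}-T_{G/b})$ for all $a,b\in P$.
\end{lemma}

\begin{proof}
The sets which do not contain both $p$ and $q$ contribute equally to $T_{N_a}$ and $T_{N_b}$. The other sets fall into pairs $(S-\{a\})+p+q$ and $S+p+q$, where $a\in S\subseteq E$. By \eqref{rank}, both members of a pair have rank $\rk_G(S)+1$ in $N_a$. So the pair contributes to $T_{N_a}$ the term of \eqref{contract} indexed by $S$, multiplied by $1+v=y$.
\end{proof}

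Now fix $M_0$, $r$, and $F_1,\ldots,F_m$ as in Theorem \ref{main}, and let $E_0$ be the ground set of $M_0$. Given sparse families $\B_1,\ldots,\B_m$ on $\{0\}\cup[n]$, set
$$K_0=M_0\oplus Q(\B_1)\oplus\cdots\oplus Q(\B_m),$$
and let $a_i$ be the point $0$ of $Q(\B_i)$. These points form an independent flat. Add isthmuses to obtain the matroid $K$ on $E$ of Lemma \ref{complete}. The set $E$ depends on $n$ but not on the families, and $|E|=O(n)$.

For $2\leq\sigma\leq r-2$ and $j\geq1$, let $c_i(\sigma,j)$ be the number of sets $S\subseteq E$ with $a_i\in S$, $\rk_K(S)=\sigma$, and $|S|=\sigma+j$. Let $b_i(\sigma,j)$ be the coefficient of $u^{r-1-\sigma}v^j$ in $(uv-1)F_i$.

\begin{lemma}\label{tune}
One can choose $n$ and $\B_1,\ldots,\B_m$ so that $c_i(\sigma,j)-b_i(\sigma,j)$ is independent of $i$, for all $2\leq\sigma\leq r-2$ and $j\geq1$.
\end{lemma}

\begin{proof}
We will add blocks in increasing order of $\sigma$. First consider the effect of adding to $\B_i$ one block $B$ of type $(\sigma,\nu)$, assuming the enlarged family is sparse. Suppose the $K$-rank of a set $S$ changes, and its new rank is at most $\sigma$. By Lemma \ref{sparse}(iii), the part of $S$ in $Q(\B_i)$ is a subset of $B$ with more than $\sigma$ points. That part already has rank $\sigma$, so it is all of $S$. Conversely, the rank of each such subset of $B$ drops to $\sigma$ from a larger value. Hence
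\begin{equation}\label{increment}
c_i(\sigma,j)\ \text{ increases by }\ \binom{\sigma+\nu-1}{\sigma+j-1}\quad\text{for each } j\geq1,
\end{equation}
and all other numbers $c_l(\tau,j)$ with $\tau\leq\sigma$ are unchanged.

Next we define, by recursion on $\sigma$, positive integers $h_\sigma$ and $\kappa_\sigma$ which do not depend on $n$. Say that sparse families $\B_1,\ldots,\B_m$ are {\em at stage $\sigma$} if all their blocks have types $(\tau,\nu)$ with $\tau<\sigma$ and $\nu\leq h_\tau$, and each family has at most $\kappa_\tau n^{\tau-2}$ blocks of each such type. At stage 2 the families are empty.

Choose $h_\sigma$ larger than $|E_0|+mr\sum_{\tau<\sigma}h_\tau$ and larger than the degree in $v$ of each $(uv-1)F_i$. Consider any $n$ and any families at stage $\sigma$. By Lemma \ref{sparse}(ii), a flat of $K$ of rank $\sigma$ has at most $\sigma+h_\sigma$ points. Thus $c_i(\sigma,j)=b_i(\sigma,j)=0$ for $j>h_\sigma$. By the same lemma, a dependent flat of rank $\sigma$ contains either two points of $E_0$ or a block. A block of type $(\tau,\nu)$ has rank $\tau$, and a set of rank $\tau$ lies in at most $|E|^{\sigma-\tau}$ flats of rank $\sigma$. Therefore
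$$c_i(\sigma,j)\leq2^{\sigma+h_\sigma}\Bigl(|E_0|^2|E|^{\sigma-2}+\sum_{\tau<\sigma}mh_\tau\kappa_\tau n^{\tau-2}|E|^{\sigma-\tau}\Bigr)=O(n^{\sigma-2}),$$
uniformly over the families at stage $\sigma$. For each $i$, the linear system
$$\sum_{\nu=1}^{h_\sigma}\binom{\sigma+\nu-1}{\sigma+j-1}z_{i,\nu}=b_i(\sigma,j)-c_i(\sigma,j)\qquad(1\leq j\leq h_\sigma)$$
has a unitriangular matrix which does not depend on $n$. So it has an integer solution, and $|z_{i,\nu}|\leq\gamma_\sigma n^{\sigma-2}$ for some positive integer $\gamma_\sigma$ independent of $n$ and of the families. Put $\kappa_\sigma=2\gamma_\sigma$. This completes the recursion.

Now apply Lemma \ref{random} with $h=\max h_\sigma$ and $\kappa=\max\kappa_\sigma$, obtaining $n$ and a sparse family $\B$. Each $\B_i$ will be a subfamily of $\B$. Start with empty families. For $\sigma=2,\ldots,r-2$ in turn, solve the systems above, and for each $\nu\leq h_\sigma$ add to $\B_i$ exactly $z_{i,\nu}+\gamma_\sigma n^{\sigma-2}$ blocks of type $(\sigma,\nu)$. This number lies between $0$ and $\kappa_\sigma n^{\sigma-2}$. So the blocks are available in $\B$, and the new families are at stage $\sigma+1$. By \eqref{increment} they satisfy
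$$c_i(\sigma,j)-b_i(\sigma,j)=\gamma_\sigma n^{\sigma-2}\sum_{\nu=1}^{h_\sigma}\binom{\sigma+\nu-1}{\sigma+j-1}\qquad(j\geq1).$$
The right side is independent of $i$, and later steps do not change the left side.
\end{proof}

\begin{proofof}{Theorem \ref{main}, existence}
Take $K$ from Lemma \ref{tune}, and then $N$ and $P$ from Lemma \ref{complete}. Set $M_i=N_{a_i}$. Assertion (i) follows from Lemma \ref{complete}(ii), assertion (ii) from Lemma \ref{inherit}, and assertion (iii) from Theorem \ref{isom}. By Lemma \ref{tutte}, assertion (iv) amounts to the vanishing of
$$R=T_{G/a_i}-T_{G/a_l}-(uv-1)(F_i-F_l).$$

Let $2\leq\sigma\leq r-2$ and $j\geq1$. By \eqref{contract} and Lemma \ref{complete}, the coefficient of $u^{r-1-\sigma}v^j$ in $T_{G/a_i}$ is $c_i(\sigma,j)$, except that for $\sigma=r-2$ the subsets of $P$ contribute a further $\binom{|P|-1}{r-3+j}$. This extra term does not depend on $i$. So by Lemma \ref{tune} the monomial $u^{r-1-\sigma}v^j$ does not occur in $R$. Since $G$ is simple, $R$ has degree at most $r-3$ in $u$. Hence no monomial of $R$ is divisible by $uv$, and we may write $R=f(u)+g(v)$.

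When $uv=1$, the sum \eqref{contract} becomes $\sum_{S\ni a}v^{|S|-r+1}$, which does not depend on $a$. So $f(u)+g(u^{-1})=0$. Then $f$ and $g$ are opposite constants, and $R=0$.
\end{proofof}

For the converse we use two known results. The first is that the Hilbert series of $A(M)\otimes\C$ determines the number of points, the rank, and $T_M(x,0)$ \cite{OS}. The second is the following.

\begin{theorem}[Luo, Wu, and Lai \cite{LWL}]\label{three}
If $M$ and $M'$ are simple matroids of rank at most three, and $A(M)\otimes\C\cong A(M')\otimes\C$, then $T_M=T_{M'}$.
\end{theorem}

\begin{proofof}{Theorem \ref{main}, converse}
We work over $\C$, and use primes for objects attached to $M'$. The rank three truncations of $M$ and $M'$ have isomorphic $OS$ algebras. This is a case of Pendergrass's theorem, and we include a proof. Let $V$ be the kernel of $\partial$ on $\La^1$, and let $I^2$ be the degree two part of $I(M)$. The ideal of the truncation is generated by $I^2$ and $\partial\La^4=\bigwedge^3V$. Let $Y$ be the smallest subspace of $\La^1$ with $I^2\subseteq\bigwedge^2Y$. Then $Y\subseteq V$. The given isomorphism restricts to a linear isomorphism $Y\to Y'$ carrying $I^2$ to $(I')^2$. Extend this restriction to an isomorphism $\La^1\to(\La')^1$ carrying $V$ to $V'$. The extension identifies the ideals of the two truncations.

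By Theorem \ref{three} the truncations have the same Tutte polynomial. So $M$ and $M'$ have the same number of subsets of each size and each rank at most two. Hence $T_M-T_{M'}$ has degree at most $r-3$ in $x$. This difference vanishes on the line $y=0$. It also vanishes on the hyperbola $uv=1$, where a Tutte polynomial depends only on the rank and the number of points. So it is divisible by $y(xy-x-y)$. The quotient has degree at most $r-4$ in $x$, and has integer coefficients by Gauss's lemma.
\end{proofof}

\section{Concluding remarks}

We first prove Corollary \ref{cor}. In rank three we use finite projective planes, regarded as matroids on their sets of points.

\begin{theorem}\label{planes}
Let $\Pi$ be a finite projective plane, and let $\Pi^\vee$ be the dual plane, whose points are the lines of $\Pi$. Then $A(\Pi^\vee)\otimes\Q\cong A(\Pi)\otimes\Q$.
\end{theorem}

\begin{proof}
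Let $k$ be the order of $\Pi$. Define a map of rational exterior algebras by
$$\psi(e_L)=\frac1{k+1}\sum_{s\in L}e_s$$
for each line $L$ of $\Pi$. The incidence matrix of a projective plane is nonsingular, so $\psi$ is an isomorphism. It commutes with $\partial$. In rank three the $OS$ ideal is generated by $\partial\La^4$, which $\psi$ preserves, and by the boundaries of collinear triples.

Let $L_1,L_2,L_3$ be distinct lines through a point $s$, and let $w_i$ be the sum of the generators indexed by $L_i-\{s\}$. Then
$$(k+1)^2\psi(\partial(e_{L_1}e_{L_2}e_{L_3}))=w_2w_3-w_1w_3+w_1w_2=\sum_{L\not\ni s}\partial(e_{L\cap L_1}e_{L\cap L_2}e_{L\cap L_3}).$$
The last equality holds because, for $i\neq j$, the lines missing $s$ correspond bijectively to the pairs in $(L_i-\{s\})\times(L_j-\{s\})$. It is the standard relation attached to a net; compare \cite{FY}. So $\psi$ induces a surjection of $OS$ algebras. Planes of the same order have the same characteristic polynomial, so the two algebras have the same dimension, and the surjection is an isomorphism.
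\end{proof}

\begin{proofof}{Corollary \ref{cor}}
For $r\geq4$, apply Theorem \ref{main} with $F_1=0$ and $F_2=1$. For $r=3$, apply Theorem \ref{planes} to the Hall plane of order nine, which is not isomorphic to its dual \cite{LKT}. A projective plane is not a union of two lines, so it is round. To see that it is anchored, list the vertices of a triangle, then the other points of its sides, and then the remaining points. Each of the latter lies on a line joining a vertex to a point of the opposite side.
\end{proofof}

We turn to the complements. For a nonempty central arrangement $\A$ in $\C^r$, let $U(\A)$ be the image of $C(\A)$ in $\C P^{r-1}$. It is an affine open subset of $\C^{r-1}$, and $C(\A)$ is diffeomorphic to $U(\A)\times\C^*$ \cite[Proposition 5.1]{OT}. For results in rank three related to the next lemma, see Falk \cite{F93} and Williams \cite{Wi}.

\begin{lemma}\label{homotopy}
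Suppose $N$ is realized by an arrangement $\N$ in $\C^r$, and $P$ is a flat of rank at least three. Then the matroids $N_a$, $a\in P$, are realized by arrangements $\N_a\supseteq\N$ in $\C^r$ for which the spaces $U(\N_a)$ are all homotopy equivalent.
\end{lemma}

\begin{proof}
Let $\alpha_e$, $e\in E$, be defining forms for $\N$. Let $L$ be the span of the forms indexed by $P$, and put $U=U(\N)$. Every morphism of complex algebraic varieties is a locally trivial topological fibration over some dense Zariski open subset of the target \cite[Corollaire 5.1]{Ve}. Let $\Omega\subseteq L$ be such a subset for the projection
$$\pi:\{(z,\lambda)\in U\times L\mid\lambda(z)=0\}\longrightarrow L.$$
Shrink $\Omega$ so that it misses the linear span of every flat not containing $P$. Fix $\lambda\in\Omega$, and let $\Phi=U\cap\{\lambda=0\}$.

Given $a\in P$, consider $f=\lambda/\alpha_a:U\to\C$. This is the pullback of $\pi$ along $t\mapsto\lambda-t\alpha_a$. So $f$ is a locally trivial fibration outside the finite set $\Sigma=\{t\mid\lambda-t\alpha_a\notin\Omega\}$, and $0\notin\Sigma$. Choose a real number $c$ greater than the real part of every point of $\Sigma$. Let $\N_a$ consist of $\N$ and the hyperplanes defined by $\lambda-(c+2)\alpha_a$ and $\lambda-(c+3)\alpha_a$. These two forms lie in $\Omega$ and differ by $\alpha_a$, so \eqref{rank} holds and $\N_a$ realizes $N_a$.

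The space $U(\N_a)=U-f^{-1}\{c+2,c+3\}$ is the union of the open sets
$$O_1=\{\operatorname{Re}f<c+1\}\qquad\text{and}\qquad O_2=U(\N_a)\cap\{\operatorname{Re}f>c\}.$$
The fibration $f$ is trivial over the half-plane $\operatorname{Re}t>c$, with fiber $\Phi'=f^{-1}(c+\frac12)$. So the inclusion of $O_1$ in $U$ is a homotopy equivalence. Also $O_2$ is the product of $\Phi'$ with a twice-punctured half-plane, and within it $O_1\cap O_2$ is the product of $\Phi'$ with a strip. Therefore $U(\N_a)$ is homotopy equivalent to the double mapping cylinder of the inclusions
$$U\longleftarrow\Phi'\longrightarrow\Phi'\times(S^1\vee S^1).$$
Transport along a path from $c+\frac12$ to $0$ in $\C-\Sigma$ gives a homeomorphism $\Phi'\to\Phi$ which is homotopic in $U$ to the inclusion of $\Phi'$. So we may replace $\Phi'$ by $\Phi$ in the diagram. The resulting space does not depend on $a$.
\end{proof}

The factor $\C^*$ turns such homotopy equivalences into diffeomorphisms. The method of the next proof is that of Mazur \cite{Ma} and Wall \cite{Wa} for stable thickenings.

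\begin{theorem}\label{diffeo}
Let $\A$ and $\A'$ be nonempty central arrangements in $\C^r$, $r\geq3$. If $U(\A)$ and $U(\A')$ are homotopy equivalent, then $C(\A)$ and $C(\A')$ are diffeomorphic.
\end{theorem}

\begin{proof}
Put $d=r-1$ and $U=U(\A)$. Embed $U$ as a closed subvariety of an affine space. The squared distance $\rho$ from a generic point is a proper Morse function on $U$ with all indices at most $d$ \cite{AF}. Its critical set is discrete and real algebraic, hence finite. The function $\rho(z)+s^2$ on $U\times\R$ has the same critical points and indices. Let $W$ be a sublevel set of this function, at a level above all critical values. Then $W$ is a compact parallelizable manifold of dimension $2d+1$, built from handles of index at most $d$, whose interior is diffeomorphic to $U\times\R$. Let $\Gamma\subset W$ be the union of the descending manifolds of the critical points. It is compact, it is a finite union of submanifolds of dimension at most $d$, and the downward gradient flow carries $W$ into any neighborhood of it. Construct $W'$ from $\A'$ in the same way.

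Choose a homotopy equivalence $U\times\R\to\operatorname{int}W'$. It is covered by an isomorphism of tangent bundles, since both bundles are trivial. Any map from a connected noncompact manifold without boundary which is covered by such an isomorphism is homotopic to an immersion \cite{Ph}. Since $2d<2d+1$, transversality gives a small perturbation of this immersion which is injective on $\Gamma$. It is then injective on a neighborhood of $\Gamma$. Composing with the flow, we obtain an embedding $W\subset\operatorname{int}W'$ which is a homotopy equivalence.

We claim that $Z=W'-\operatorname{int}W$ is an $h$-cobordism. Each of $W$ and $W'$ is obtained from a collar on its boundary by attaching handles of index at least $d+1\geq3$. So the inclusions $\partial W\subset W$, $\partial W'\subset W'$, and $Z\subset W'$ induce bijections on components and on fundamental groups. Hence so do the inclusions of $\partial W$ and $\partial W'$ in $Z$. With coefficients in the group ring of this fundamental group, excision gives $H_*(Z,\partial W)\cong H_*(W',W)=0$. By Whitehead's theorem $\partial W\subset Z$ is a homotopy equivalence, and by Poincar\'e-Lefschetz duality so is $\partial W'\subset Z$.

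The $h$-cobordism $Z\times S^1$ has dimension $2r\geq6$. Its Whitehead torsion vanishes, by the product formula \cite{KS}, because $S^1$ has Euler characteristic zero. By the $s$-cobordism theorem \cite{Mi} it is a product. So $W'\times S^1$ is $W\times S^1$ with a collar attached, and the two are diffeomorphic. Their interiors are diffeomorphic to $U(\A')\times\C^*$ and $U(\A)\times\C^*$.
\end{proof}

\begin{proofof}{Theorem \ref{homo}}
Let $z_1,\ldots,z_r$ be the coordinates on $\C^r$. List the hyperplanes defined by the following forms, omitting repetitions:
\begin{enumerate}
\item the coordinates $z_i$, and then their differences $z_i-z_j$;
\item for each defining form $\sum c_iz_i$ of $\A_0$, its nonzero partial sums $c_1z_1+\cdots+c_kz_k$, for $k=1,\ldots,r$;
\item the forms $z_1+iz_2$ for the integers $i=1,\ldots,m$. Call these hyperplanes $a_1,\ldots,a_m$.
\end{enumerate}
Let $n_0$ be the length of this list. Let $\ell_i$ be the pencil spanned by $a_i$ and $\{z_r=0\}$. Two of these pencils have only $\{z_r=0\}$ in common. For each $i$, append members of $\ell_i$ until the list has exactly $n_0+m+i$ of them. Let $\N$ be the resulting arrangement and $N$ its matroid. Then $\A_0\subseteq\N$.

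Each form after the first $r$ is a combination of two earlier ones, so $N$ is anchored. The forms in (i) span $N$ and realize the polygon matroid of the complete graph on $r+1$ vertices. A complete graph is not the union of two disconnected spanning subgraphs, so $N$ is round.

Let $P$ be the flat spanned by $z_1,z_2,z_3$. It is proper, it contains every $a_i$, and it has at most $n_0$ points. Put $\A_i=\N_{a_i}$, as in Lemma \ref{homotopy}. The complements $C(\A_i)$ are diffeomorphic by Theorem \ref{diffeo}, and the matroids $N_{a_i}$ are round and inerectible by Lemma \ref{inherit}.

A set of rank two in $G$ lies in $P$ or in a line of $N$. A line of $N$ through $a_i$, other than $\ell_i$, meets each $\ell_j$ at most once, so it has at most $n_0+m$ points. Thus the largest set of rank two in $G$ containing $a_i$ has exactly $n_0+m+i$ points. By \eqref{contract}, the coefficient of $u^{r-3}$ in $T_{G/a_i}$ has degree $n_0+m+i-2$ in $v$. By Lemma \ref{tutte} the polynomials $T_{N_{a_i}}$ are distinct.
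\end{proofof}

\begin{remark}
Jiang and Yau \cite{JY} proved that, in rank three, the homeomorphism type of $U(\A)$ determines the matroid. Their theorem is sometimes quoted for $C(\A)$, but it does not extend to that space. Let $N$ be the direct sum of a three-point line and an isthmus, and take $P=E$. Then $N_a$ has two three-point lines, which are disjoint exactly when $a$ is the isthmus. So Lemma \ref{homotopy} and Theorem \ref{diffeo} give two arrangements of six planes in $\C^3$ with nonisomorphic matroids and diffeomorphic complements.
\end{remark}

Three questions are not settled here. We do not know whether all the differences in Theorem \ref{main} occur among matroids realizable over $\C$, since Lemma \ref{random} gives no control of realizability. We do not know whether the converse part of Theorem \ref{main} holds for coefficients of positive characteristic; the existence part holds over every commutative ring. Finally, the isomorphism of Theorem \ref{planes} is not defined over $\Z$. This leaves room for one last form of Falk's classification.

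\begin{conjecture}
If $M$ and $M'$ are inerectible simple matroids of rank three, and $A(M)\cong A(M')$ over $\Z$, then $M\cong M'$.
\end{conjecture}

\end{document}
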